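\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
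\renewcommand{\Re}{\operatorname{Re}}

\title{Relaxation of oscillator networks on arbitrary graphs coupled to thermostats of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a finite network of oscillators, some of which interact with deterministic thermostats of finite energy. Dymov proved that the oscillators come to rest if the thermostatted vertices control the graph and the thermostats absorb every nonzero frequency. With one thermostat, the first condition allows only a chain. We show that for generic potentials both conditions can be dropped. A single thermostat, attached to any vertex of any connected graph and absorbing only high frequencies, stops the network for all initial data of finite energy.

For polynomial potentials we give explicit tests, which generically hold and do not involve the lower-order terms. For networks of Fermi--Pasta--Ulam--Tsingou type the test is a nonlinear version of the Hautus eigenvector criterion. For networks of $\phi^4$ type it is a finite list of inequalities. We also prove Dymov's conjecture that the energy of each thermostat converges, and that different thermostats generically have different limits.
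\end{abstract}

\tableofcontents

\section{Introduction}

A network of oscillators coupled to thermostats of finite energy is a conservative system. Nevertheless the oscillators may stop, because their energy escapes into the continuous spectrum. We ask which networks stop, and how much is required of the thermostats.

The model is a finite-energy counterpart of the one in \cite{EPRB}. Convergence to equilibrium in systems of this kind was studied by Dinariev \cite{Din} and by Treschev \cite{Tr}. Treschev's method was extended from one oscillator to harmonic systems in \cite{Dym12}, and to anharmonic systems with at least as many thermostats as oscillators in \cite{Sau}. The strongest result known to us for anharmonic networks is the main theorem of Dymov \cite{Dym}. It states that
\begin{equation}\label{intro}
\dist(q(t),\NN)\to0,\qquad \dot q(t)\to 0\qquad\text{as }t\to\pm\infty,
\end{equation}
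where $q$ is the vector of coordinates and $\NN$ is the critical set of an effective potential. That theorem has two restrictive hypotheses.

The first, called A5 in \cite{Dym}, concerns the graph. Start with the set of thermostatted vertices, and enlarge it whenever one of its vertices has exactly one neighbour outside, by adding that neighbour. Then A5 demands that every vertex is eventually reached. The same condition is used for stochastic baths in \cite{CEHRB}. For one thermostat it holds only for a chain with the thermostat at an end. The second hypothesis, a part of A2 in \cite{Dym}, is that the coupling functions vanish only at zero frequency. It excludes thermostats with a spectral gap, such as the Klein--Gordon field.

We prove \eqref{intro} on an arbitrary connected graph, with any nonempty set of thermostats and with arbitrary bounded gaps, in three situations:
\begin{itemize}
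\item smooth interactions and generic smooth pinning potentials (Theorem~\ref{th:generic});
\item polynomial interactions which grow at least as fast as an anharmonic pinning, with leading coefficients off an algebraic hypersurface (Theorem~\ref{th:eig} and Corollary~\ref{cor:fput});
\item harmonic interactions and anharmonic polynomial pinning, with leading coefficients off finitely many explicit hypersurfaces (Theorem~\ref{th:phi4}).
\end{itemize}
For example, take any connected graph with unit springs and pinning potentials $\beta_jx^4/4+(\text{any cubic polynomial})$, where the $\beta_j$ are distinct primes. This network is stopped by one thermostat, wherever it is attached. Some condition on the potentials is unavoidable (Remark~\ref{rem:A5}). The theorem of \cite{Dym} itself is recovered, under weaker regularity assumptions, in Theorem~\ref{th:crit}. Finally, Theorem~\ref{th:energy} establishes the behaviour of the individual thermostat energies which was proved in \cite{Dym} for one oscillator and conjectured there for longer chains.

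Our starting point is Treschev's observation \cite{Tr} that finiteness of the energy forbids resonances with the thermostat. We apply it to limits of time shifts of a solution, as Komech and Komech do for the Klein--Gordon field \cite{KK,KK2}. The idea that a polynomial nonlinearity inflates a compact spectrum is also taken from their work; for one oscillator with a polynomial potential see \cite{Tr} as well. In a network the spectrum is known to be compact only at the thermostatted vertices. Our main step is to carry this information to all the other vertices, by continuing the motion to complex time and excluding singularities.

Let us mention other related work. For linear systems the relevant criterion is that of Hautus \cite{Hau}; harmonic systems with one damped particle are studied in \cite{LM}, and anharmonic chains with one damped particle in \cite{DLS}. Cuneo and Eckmann \cite{CE} obtained H\"ormander's bracket condition for stochastic networks from inequivalence of the polynomial forces. This is close in spirit to our results, but it concerns a different property. The first part of Theorem~\ref{th:generic} uses the dimension count familiar from generic observability \cite{Aey}.

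Section~\ref{sec:setup} contains the model, the statements and a sketch of the arguments. Section~\ref{sec:prel} provides the tools, and Section~\ref{sec:proofs} the proofs of relaxation. Section~\ref{sec:energy} deals with the energies of the thermostats.

\section{Setup and results}\label{sec:setup}

\subsection{Setup}

Let $\Gamma=(\GG,\mathfrak E)$ be a connected graph with $N$ vertices, and let $\La\subset\GG$ be nonempty. (The components of a disconnected graph evolve independently.) We write $i\sim j$ for adjacent vertices. As in \cite{Dym}, the equations of motion are
\begin{equation}\label{eq}
\begin{aligned}
\ddot q_j&=-U_j'(q_j)+\sum_{i\sim j}V_{ij}'(q_i-q_j)+\delta_{j\La}\int_\R\ka_j(\nu)\xi_j(\nu)\,d\nu,&&j\in\GG,\\
\ddot\xi_m(\nu)&=-\nu^2\xi_m(\nu)+\ka_m(\nu)q_m,&&m\in\La,\ \nu\in\R.
\end{aligned}
\end{equation}
Here all functions are real, $V_{ij}(x)=V_{ji}(-x)$, and $\delta_{j\La}$ is the indicator of $\La$. Put
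$$
g_m=\ka_m/\nu,\qquad K_m=\|g_m\|^2,\qquad \bm\xi_m=\dot\xi_m+i\nu\xi_m,\qquad \EE_m=\tfrac12\|\bm\xi_m\|^2,
$$
where $\|\cdot\|$ is the norm of $L^2=L^2(\R)$. Thus $\EE_m$ is the energy of the $m$-th thermostat. The \emph{effective potential} is
$$
W(q)=\sum_{j\in\GG}U_j(q_j)+\sum_{\{i,j\}\in\mathfrak E}V_{ij}(q_i-q_j)-\frac12\sum_{m\in\La}K_mq_m^2,
$$
and $\NN\subset\R^N$ is its critical set. In the variables $z_m=\bm\xi_m-ig_mq_m$ the system reads
\begin{align}
\ddot q&=-\nabla W(q)+F,\label{eqq}\\
\dot z_m&=i\nu z_m-ig_m\dot q_m,\label{eqz}
\end{align}
where $F_m=\Im\int g_mz_m\,d\nu$ for $m\in\La$, and $F_j=0$ for $j\notin\La$.

\subsection{Assumptions}

Let $O_m$ be the set of $\nu\ne0$ at which $\ka_m$ is continuous and nonzero. The set of frequencies which the $m$-th thermostat may fail to absorb is
$$Z_m=\R\setminus\big(O_m\cup(-O_m)\big).$$
It contains $0$. The standing assumptions are the following.
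\begin{description}
\item[B1] \emph{All the potentials are smooth, and the zeros of each $V_{ij}''$ are isolated.}
\item[B2] \emph{Each $\ka_m$ is continuous outside a finite set, $g_m\in L^2$, and $Z_m$ is bounded.}
\item[B3] \emph{$W(q)\to+\infty$ as $|q|\to\infty$.}
\item[B4] \emph{$\EE_m(0)<\infty$ for all $m\in\La$.}
\end{description}
By B2, the set $O_m$ is open and $g_m=0$ almost everywhere outside it. In the unknowns $(q,\dot q,e^{-i\nu t}z_m)$, the system is an ordinary differential equation in a Hilbert space, continuous in time and locally Lipschitz in the unknowns. Differentiation shows that it conserves
$$\tfrac12|\dot q|^2+W(q)+\tfrac12\sum_{m\in\La}\|z_m\|^2 .$$
So under B1--B4 the solution is unique and global, and $q,\dot q,\ddot q,F,\|z_m\|,\EE_m$ are bounded.

Some of our statements use the absence of gaps:
\begin{description}
\item[B5] \emph{$Z_m=\{0\}$ for all $m\in\La$.}
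\end{description}
Assumptions A1--A4 of \cite{Dym} imply B1--B5. (Assumption A3 is written there for $|W|$, but is used with $W$ bounded below.)

Now suppose that $W$ is a polynomial of degree $n\ge4$, and let $W_n$ be its homogeneous part of degree $n$. Call $c\in\C^N\setminus\{0\}$ an \emph{eigenvector} of $W_n$ if $\nabla W_n(c)=\mu c$ for some $\mu\in\C$, possibly zero. For such $W$ we introduce two more conditions.
\begin{description}
\item[B6] \emph{No eigenvector of $W_n$ vanishes at all the vertices of $\La$.}
\item[B7] \emph{There are $\alpha>1$ and $C>0$ such that $|x|^\alpha\le C(1+|\nabla W(x)|)$ for all $x\in\C^N$.}
\end{description}
Condition B7 holds, with $\alpha=n-1$, if $\nabla W_n$ has no complex zero except the origin. Under B7 the complex critical set of $W$ is algebraic and bounded, so $\NN$ is finite.

\subsection{Main results}

\begin{defi}
The network \emph{relaxes} if every solution satisfying B4 has the following properties as $t\to\pm\infty$.
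\begin{enumerate}
\item $\dist(q(t),\NN_\pm)\to0$ for some connected components $\NN_\pm$ of $\NN$, and $\dot q,\ddot q\to0$.
\item If $r\ge0$ is an integer and $\nu^r\ka_m\in L^2$ for all $m\in\La$, then $q\in C^{r+3}$ and $q^{(l)}\to0$ for $1\le l\le r+3$.
\end{enumerate}
\end{defi}

This is the conclusion of the main theorem of \cite{Dym}. If $\NN$ is discrete, it implies that $q(t)$ converges to critical points $q^\pm$.

A \emph{hidden motion} is a bounded nonconstant solution $q:\R\to\R^N$ of $\ddot q=-\nabla W(q)$ for which all $q_m$, $m\in\La$, are constant. Together with $z_m\equiv0$ it solves \eqref{eqq}--\eqref{eqz}. In particular, a periodic hidden motion prevents relaxation.

\begin{theo}\label{th:crit}
Assume \emph{B1--B3} and \emph{B5}. If there are no hidden motions, then the network relaxes. In particular, it relaxes under \emph{A5}.
\end{theo}

\begin{rem}\label{rem:A5}
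No weaker condition on $(\Gamma,\La)$ works for \emph{all} potentials. Suppose that the procedure in A5 stops at a set $S\ne\GG$, so that no vertex of $S$ has exactly one neighbour outside $S$. Take $V_{ij}=a_{ij}x^2/2$ with $a_{ij}\ne0$ and $\sum_{j\notin S}a_{ij}=0$ for each $i\in S$. Take $U_j=\omega_j^2x^2/2$ with all $\omega_j$ large and $\omega_j^2+\sum_{i\in S}a_{ij}=\omega^2$ for $j\notin S$. Then $q_j=\cos\omega t$ for $j\notin S$, $q_j=0$ for $j\in S$, is a hidden motion.
\end{rem}

For generic potentials the graph plays no role. Let $C_b^\infty$ be the Fr\'echet space of real functions on $\R$ which are bounded together with all their derivatives.

\begin{theo}\label{th:generic}
Assume \emph{B1--B3}, and replace each $U_j$ by $U_j+u_j$.
\begin{enumerate}
\item Let \emph{B5} hold, and let $u_j=e^{-x^2}P_j(x)$ with polynomials $P_j$ of degree at most $2N+1$. Then the network relaxes for Lebesgue almost every $(P_j)_{j\in\GG}$.
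\item Without \emph{B5}, the network relaxes for all $(u_j)_{j\in\GG}$ in a residual subset of $(C_b^\infty)^N$.
\end{enumerate}
\end{theo}

The next two theorems can be checked on a given network.

\begin{theo}\label{th:eig}
Let $W$ be a polynomial of degree $n\ge4$, and assume \emph{B1--B3} and \emph{B6}. If \emph{B5} or \emph{B7} holds, then the network relaxes.
\end{theo}

For quadratic $W$, condition B6 would be the Hautus test. For $n\ge4$ it depends neither on the lower-order terms nor on the functions $\ka_m$.

\begin{cor}\label{cor:fput}
Fix $\Gamma$, a vertex $m$, even integers $n\ge n'\ge4$, and numbers $\beta_j\ge0$, $j\in\GG$, not all zero. There is a nonzero polynomial $\Delta$ in the variables $\lambda=(\lambda_e)_{e\in\mathfrak E}$ with the following property. Let $\lambda_e>0$, $\Delta(\lambda)\ne0$, and
$$
V_e(x)=\lambda_e\frac{x^n}{n}+\dots,\qquad U_j(x)=\beta_j\frac{x^{n'}}{n'}+\dots,
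$$
where the dots are arbitrary polynomials of degrees less than $n$ and $n'$ respectively. Then for any $\La\ni m$ and any thermostats satisfying \emph{B2}, the network relaxes and $\NN$ is finite.
\end{cor}

The proof also shows that B6 is generic when the pinning is harmonic, so that Theorem~\ref{th:eig} covers this case under B3 and B5. For instance, consider a star with the thermostat at its centre, quartic springs $\lambda_jx^4/4+\dots$ and harmonic pinning. Here B6 says that
$$\sum_j\epsilon_j\lambda_j^{-1/2}\ne0\quad\text{for all }\epsilon_j\in\{0,\pm1\},\text{ not all zero.}$$
This test is exact. If such a sum vanishes, take $V_j=\lambda_jx^4/4$ and $U_j=\omega^2x^2/2$ with $\omega$ large. Then $q_j=\epsilon_j\lambda_j^{-1/2}x(t)$, where $\ddot x=-\omega^2x-x^3$, is a periodic hidden motion.

If the pinning dominates the interaction, then $W_n$ does not see the edges, and B6 fails unless $\La=\GG$. For harmonic springs there is a substitute.

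\begin{theo}\label{th:phi4}
Let $V_{ij}=a_{ij}x^2/2$ with $a_{ij}\neq0$, and let $A=(a_{ij})$ be the weighted adjacency matrix. Let $U_j=\beta_jx^n/n+\dots$ be polynomials of even degree $n\ge4$ with $\beta_j>0$. Assume \emph{B2} and the following condition.
\begin{description}
\item[B8] For every $c\in\C^N\setminus\{0\}$ satisfying $\beta_jc_j^{n-1}=c_j$ for all $j$, there is $m\in\La$ such that $(A^\ell c)_m\ne0$, where $\ell$ is the graph distance from $m$ to $\supp c$.
\end{description}
Then the network relaxes and $\NN$ is finite.
\end{theo}

For $\La=\{m\}$, condition B8 is the finite list of inequalities
$$
\sum_{j:\,\dist(m,j)=\ell}\epsilon_j\,(A^\ell)_{mj}\,\beta_j^{-1/(n-2)}\ne0,\qquad\ell\ge1,
$$
where each $\epsilon_j$ is zero or an $(n-2)$-th root of unity, and not all of them are zero. If the springs are positive, so are the numbers $(A^\ell)_{mj}$ in these sums. Then only finitely many hyperplanes in the variables $\beta_j^{-1/(n-2)}$ are excluded. The example in the introduction follows because the square roots of distinct primes are linearly independent over $\mathbb Q$.

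\begin{theo}\label{th:energy}
Assume \emph{B1--B4}, and let $q(t)\to q^\pm$ as $t\to\pm\infty$. If $\ka_m$ belongs to the Sobolev space $H^1(\R)$, then there are $\bm\xi_m^\pm\in L^2$ such that
\begin{equation}\label{scat}
\big\|\bm\xi_m(t)-ig_mq_m^\pm-e^{i\nu t}\bm\xi_m^\pm\big\|\to0,\qquad
\EE_m(t)\to\EE_m^\pm:=\tfrac12K_m(q_m^\pm)^2+\tfrac12\|\bm\xi_m^\pm\|^2 .
\end{equation}
Let also $\ka_{m'}\in H^1(\R)$ for some $m'\ne m$. Consider the line of initial data obtained by adding $s\,g_m(-\nu)$, $s\in\R$, to $\dot\xi_m(\nu,0)$. For each choice of the sign, the equality $\EE_m^\pm=\EE_{m'}^\pm$ holds at no more than two points of this line.
\end{theo}

Assumption A2 of \cite{Dym} gives $\ka_m\in H^2$, and A6 of \cite{Dym} says that $\NN$ is discrete. So Theorem~\ref{th:energy} applies under A1--A6, with no additional decay of the couplings or of the initial data.

We do not treat compactly supported couplings, and we obtain no rate of convergence. We also have no explicit test when anharmonic springs are dominated by the pinning.

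\subsection{Outline of the proofs}

Every limit of time shifts of a solution is a \emph{trapped motion}: the coordinates $q_m$, $m\in\La$, and the force $F$ have their spectrum in the bounded sets $Z_m$. Hence these functions are entire. We have to show that trapped motions are constant.

For polynomial $W$ we prove that the whole vector $q$ is entire. Near a complex singularity, $q$ is governed by the homogeneous potential $W_n$. Under B6 the homogeneous system has no nonzero solution vanishing on $\La$. The reason is that an invariant complex cone always contains a self-similar solution, and such a solution is given by an eigenvector. Under B8 we instead follow the singularity along shortest paths to $\La$, where it would destroy the analyticity of some $q_m$. Once $q$ is entire, we conclude by Liouville's theorem or by comparing the exponential types of the two sides of \eqref{eqq}.

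\section{Preliminary results}\label{sec:prel}

\subsection{Spectrum of a bounded function}

We write $\hat f(\nu)=\int e^{-i\nu t}f(t)\,dt$. For a bounded continuous function $f$, let $\spec f$ be the support of the distribution $\hat f$. We use three standard facts (see \cite{Hor,Boas}).
\begin{itemize}
\item If $b\in L^1$, then $\spec(b*f)\subset\spec f$.
\item The property $\spec f\subset Z$, for a closed set $Z$, is preserved under uniform limits.
\item (Paley--Wiener--Schwartz, Bernstein.) We have $\spec f\subset[-\sigma,\sigma]$ if and only if $f$ extends to an entire function with $|f(t)|\le Ce^{\sigma|\Im t|}$. In that case
\begin{equation}\label{bern}
|f^{(l)}(t)|\le\sigma^l\|f\|_\infty\,e^{\sigma|\Im t|},\qquad t\in\C,\ l\ge0,
\end{equation}
where $\|f\|_\infty$ is the supremum over $\R$. In particular, $f$ is constant if $\sigma=0$.
\end{itemize}

\begin{defi}
A \emph{trapped motion} is a real solution $q$ of \eqref{eqq} on $\R$, with some continuous force $F(t)$, such that $q,\dot q,F$ are bounded, $F_j=0$ for $j\notin\La$, and
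$$\spec F_m\subset\spec\dot q_m\subset Z_m,\qquad m\in\La .$$
\end{defi}

Since $0\in Z_m$, we also have $\spec q_m\subset Z_m$. Therefore $F$ and $q_m$, $m\in\La$, satisfy \eqref{bern} for some $\sigma$. Under B5 the $q_m$ are constant and $F=0$, so a nonconstant trapped motion is a hidden motion.

\begin{lem}\label{lem:type}
Let $W$ be a polynomial satisfying \emph{B7}. If a trapped motion extends to an entire function with $|q(t)|\le Ce^{C|\Im t|}$, then it is constant.
\end{lem}

\begin{proof}
Let $\sigma<\infty$ be the least nonnegative number such that $\spec q_j\subset[-\sigma,\sigma]$ for all $j$. The spectrum of $F$ lies in the same interval. By \eqref{bern},
$$|\nabla W(q(t))|=|F(t)-\ddot q(t)|\le Ce^{\sigma|\Im t|},\qquad t\in\C.$$
Now B7 gives $|q(t)|\le Ce^{\sigma|\Im t|/\alpha}$. Hence $\sigma\le\sigma/\alpha$, and so $\sigma=0$.
\end{proof}

\subsection{Limiting motions}

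\begin{prop}\label{prop:main}
Assume \emph{B1--B3}. If every trapped motion is constant, then the network relaxes.
\end{prop}

\begin{proof}
The system is time-reversible, so we only consider $t\to+\infty$. Let $t_k\to+\infty$. Along a subsequence, $q(t_k+\cdot)$ converges locally in $C^1$ to a function $q^*$, which is bounded together with $\dot q^*$. We show that $q^*$ is a trapped motion. Fix $m\in\La$. By \eqref{eqz},
\begin{equation}\label{duh}
e^{-i\nu T}z_m(T)=z_m(0)-ig_m\hat v_T,\qquad v_T:=\dot q_m\I_{[0,T]}.
\end{equation}

\emph{Step 1: the spectrum of $\dot q_m^*$.} By \eqref{duh}, the norms $\|g_m\hat v_T\|$ are bounded. Let $\hat\chi\in C_c^\infty(O_m)$. Then $|\hat\chi|\le C|g_m|$, so $\|\chi*v_T\|$ is bounded as well. By Fatou's lemma, $\chi*(\dot q_m\I_{[0,\infty)})\in L^2$. This function is uniformly continuous, so it tends to zero at infinity. It follows that $\chi*\dot q_m^*=0$. Thus $\spec\dot q^*_m$ is disjoint from $O_m$. As $q^*$ is real, its spectrum is symmetric, and $\spec\dot q_m^*\subset Z_m$.

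\emph{Step 2: the force.} For $h\in L^2(O_m)$ put $y_h(t)=\int z_m(\nu,t)h(\nu)\,d\nu$. Then $|y_h|\le C\|h\|$ and $F_m=\Im y_{g_m}$. The functions $h$ with $g_mh\in C_c^\infty(O_m)$ form a dense subspace $\mathcal D$ of $L^2(O_m)$. For $h\in\mathcal D$, formula \eqref{duh} and the Riemann--Lebesgue lemma give
\begin{equation}\label{yh}
y_h(t)=o(1)-i\int_0^tb_h(s)\dot q_m(t-s)\,ds,\qquad b_h(s)=\int e^{i\nu s}g_mh\,d\nu .
\end{equation}
Here $b_h$ is a Schwartz function. So $\Im y_h(t_k+\cdot)$ converges pointwise to $-(\I_{[0,\infty)}\Re b_h)*\dot q_m^*$. Let $h\to g_m$ in $L^2$. We find that $F_m(t_k+\cdot)$ converges pointwise to a function $F_m^*$ which is a uniform limit of these convolutions. Thus $F_m^*$ is bounded and continuous, and $\spec F_m^*\subset\spec\dot q_m^*$. Passing to the limit in the integrated form of \eqref{eqq}, we see that $q^*$ is a trapped motion.

\emph{Step 3: convergence.} By hypothesis $q^*$ is constant, so $F^*=0$ and $q^*\in\NN$. The sequence $t_k$ was arbitrary. Hence $\dot q\to0$, and all limit points of $q(t)$ lie in $\NN$. They form a connected compact set, which lies in one component of $\NN$. By \eqref{yh} and density, $y_h\to0$ for every $h\in L^2(O_m)$. In particular $F\to0$ and $\ddot q\to0$.

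Finally, let $\nu^r\ka_m\in L^2$. Then $h_l=(i\nu)^lg_m\in L^2$ for $0\le l\le r+1$. For $l\le r$, equation \eqref{eqz} gives
$$\dot y_{h_l}=y_{h_{l+1}}-i\dot q_m\int g_mh_l\,d\nu .$$
So for $l\le r+1$, the derivative $F_m^{(l)}$ is a linear combination of $\Im y_{h_l}$ and $\dot q_m,\dots,q_m^{(l)}$, as long as the latter exist. Differentiating \eqref{eqq} $l$ times, we obtain by induction that $q\in C^{l+2}$ and $q^{(l+2)}\to0$ for all $l\le r+1$.
\end{proof}

\subsection{Invariant cones}

The next lemma is a weighted form of a classical principle: an invariant subvariety of a foliation by curves on projective space meets the singular set (see \cite{Jou,Soa}). We give a direct proof, which follows Bott's vanishing argument \cite{Bott}.

\begin{lem}\label{lem:cone}
Let $\sE=\sum w_ix_i\p_{x_i}$ with all $w_i>0$, and let $\sD$ be a holomorphic vector field on $\C^d$. Let $X\subset\C^d$ be an algebraic set which contains a nonzero point and is invariant under the local complex flows of $\sD$ and $\sE$. Then $\sD(x)\in\C\,\sE(x)$ for some $x\in X\setminus\{0\}$.
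\end{lem}

\begin{proof}
By the Noetherian property, we may assume that $X$ is minimal among the sets with these properties. Its singular locus is a smaller algebraic set. It is invariant, since the local flows are biholomorphisms preserving $X$. So $X\setminus\{0\}$ is a complex manifold. Let $Y$ be one of its connected components, and let $k=\dim_\C Y$. Both fields are tangent to $Y$, and $\sE\ne0$ on $Y$. Suppose that they are linearly independent at every point of $Y$. Then $k\ge2$.

Put $\rho=|x|^2$. Since $\sE\rho=\sum w_i|x_i|^2>0$, the set $\Sigma=Y\cap\{\rho=1\}$ is a nonempty compact smooth hypersurface, oriented as the boundary of $Y\cap\{\rho\le1\}$. On $Y$ consider the $(1,0)$-form $\theta_0=\p\rho/\sE\rho$, for which $\theta_0(\sE)=1$. Using a partition of unity, choose a smooth $(1,0)$-form $\theta_1$ with $\theta_1(\sE)=1$ and $\theta_1(\sD)=0$. Let $\omega_i=\bar\p\theta_i$. Contraction with a holomorphic field anticommutes with $\bar\p$, so
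$$\iota_\sE\omega_0=\iota_\sE\omega_1=\iota_\sD\omega_1=0 .$$

Contraction with a nonzero vector of type $(1,0)$ is injective on forms of type $(k,k-1)$. Contracting with $\sD$, we get $\theta_1\wedge\omega_1^{k-1}=0$. Next we claim that
$$
\theta_0\wedge\omega_0^{k-1}-\theta_1\wedge\omega_1^{k-1}=\bar\p\eta,\qquad
\eta=\theta_0\wedge\theta_1\wedge\sum_{i=0}^{k-2}\omega_0^i\wedge\omega_1^{k-2-i}.
$$
Indeed, the contraction of either side with $\sE$ equals $\omega_0^{k-1}-\omega_1^{k-1}$. The form $\eta$ has type $(k,k-2)$, so $\bar\p\eta=d\eta$. By Stokes' theorem, $\int_\Sigma\theta_0\wedge\omega_0^{k-1}=0$.

On the other hand,
$$
d\rho\wedge\theta_0\wedge\omega_0^{k-1}=(\sE\rho)^{-k}\,\bar\p\rho\wedge\p\rho\wedge(\bar\p\p\rho)^{k-1}.
$$
Up to a nonzero constant, $\bar\p\p\rho$ is the K\"ahler form of the metric induced on $Y$. So the right-hand side is a nonzero constant times a positive volume form. Hence the integral over $\Sigma$ is not zero, which is a contradiction.
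\end{proof}

\section{Proofs of main results}\label{sec:proofs}

In each case we verify the hypothesis of Proposition~\ref{prop:main}.

\subsection{Proof of Theorem \ref{th:crit}}

Under B5, nonconstant trapped motions are hidden motions. This gives the first assertion. For the second, let $q$ solve $\ddot q=-\nabla W(q)$. Suppose that $q_k$ is constant, and that so are the coordinates of all neighbours of $k$ except one neighbour $j$. The $k$-th equation shows that $V_{jk}'(q_j-q_k)$ is constant. By B1, the function $V_{jk}'$ is not constant on any interval, so $q_j$ is constant. Under A5, constancy therefore spreads from $\La$ to all of $\GG$. \qed

\subsection{Proof of Theorem \ref{th:generic}}

The perturbations preserve B1 and B3. In this proof $U_j$ denotes the perturbed potential.

\emph{Step 1: higher derivatives.} Repeated differentiation of \eqref{eqq} with a smooth force gives $q_i^{(l)}=\Phi_{i,l}$ for $l\ge2$. Here $\Phi_{i,l}$ is a polynomial in $q,\dot q,F,\dots,F^{(l-2)}$ and in the derivatives of the potentials at the current point. Fix $j$. By induction on $l$, the expression $\Phi_{j,l}$ contains derivatives of $U_j$ of order at most $l-1$, while $\Phi_{i,l}$ with $i\ne j$ contains them to order at most $l-3$. The top terms are
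\begin{equation}\label{tri}
\begin{aligned}
\Phi_{j,l}&=-\dot q_j^{\,l-2}\,U_j^{(l-1)}(q_j)+\dots,\\
\Phi_{k,l}&=-V_{jk}''(q_j-q_k)\,\dot q_j^{\,l-4}\,U_j^{(l-3)}(q_j)+\dots\qquad(k\sim j,\ l\ge4),
\end{aligned}
\end{equation}
where the dots contain only lower derivatives of $U_j$.

Let $q$ be a nonconstant trapped motion, and fix $m\in\La$. Start with a time interval on which some velocity does not vanish. Shrink it so that each $\dot q_i$ vanishes on it either identically or nowhere. Since $\Gamma$ is connected, one of the following holds on the resulting interval:
\begin{itemize}
\item[(a)] $\dot q_m\ne0$; in this case we put $j=k=m$;
\item[(b)] there are $k\sim j$ with $q_k$ constant and $\dot q_j\ne0$; then, by B1, $V_{jk}''(q_j-q_k)\neq0$ at some time.
\end{itemize}

\emph{Step 2: item 1.} Under B5 we are in case (b), with $F=0$. For each pair $k\sim j$ consider the map
$$(q,\dot q,P)\longmapsto(\Phi_{k,l})_{l=4}^{2N+4}\in\R^{2N+1}$$
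on the open set where $\dot q_j\ne0$ and $V_{jk}''(q_j-q_k)\ne0$. The derivatives of $e^{-x^2}P_j$ of orders $1,\dots,2N+1$ at a given point can be prescribed freely. So by \eqref{tri} the map is a submersion. Its zero set has codimension $2N+1$, whereas $(q,\dot q)\in\R^{2N}$. The projection of the zero set to the space of $P$ therefore has measure zero. Outside these finitely many null sets, all trapped motions are constant.

\emph{Step 3: item 2.} Let $s\ge1$ be an integer, and let $k=j$ or $k\sim j$. Define $\mathcal B_{s,j,k}$ as the set of $u\in(C_b^\infty)^N$ for which there are vectors $q,\dot q,F,\dot F,\ldots\in\R^N$ satisfying
$$
|q|,|\dot q|\le s,\qquad|\dot q_j|\ge1/s,\qquad|F^{(l)}|\le s^{l+1}\ \ (l\ge0),\qquad|\Phi_{k,l}|\le s^{l+1}\ \ (l\ge2),
$$
and also $|V''_{jk}(q_j-q_k)|\ge1/s$ if $k\ne j$. By Step 1 and \eqref{bern}, any $u$ which admits a nonconstant trapped motion belongs to one of these countably many sets. Each of them is closed, because the auxiliary vectors range over a compact product space.

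It remains to show that $\mathcal B_{s,j,k}$ has no interior. Fix $u$ and $L\ge2$, and add $\omega^{-L-1/2}\cos\omega x$ to $u_j$. As $\omega\to\infty$, this perturbation tends uniformly to zero together with its first $L$ derivatives. Suppose that the perturbed $u$ lies in $\mathcal B_{s,j,k}$ for a sequence $\omega\to\infty$. By \eqref{tri}, at the corresponding points the values $U_j^{(L+1)}(q_j)$ are bounded uniformly in $\omega$. By \eqref{tri} again, so are the values $U_j^{(L+2)}(q_j)$. Thus both $\omega^{1/2}\sin\omega q_j$ and $\omega^{1/2}\cos\omega q_j$ are bounded, which is impossible. \qed

\subsection{Proof of Theorem \ref{th:eig}}

Put $w=2/(n-2)\in(0,1]$, so that $(n-1)w=w+2$. On $\C^{2N}\ni(q,p)$ give $q$ the weight $w$ and $p$ the weight $w+1$, and set
$$
M(q,p)=|q|^{1/w}+|p|^{1/(w+1)},
$$
$$
\sE=w\,q\cdot\p_q+(w+1)\,p\cdot\p_p,\qquad \sD=p\cdot\p_q-\nabla W_n(q)\cdot\p_p .
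$$
The polynomial $\sD^lq_m$ is homogeneous of weight $w+l$.

\emph{Step 1: the homogeneous system.} Let $X$ be the set of common zeros of the polynomials $\sD^lq_m$, $l\ge0$, $m\in\La$. It consists of the initial data of those complex solutions of $\ddot q=-\nabla W_n(q)$ which vanish identically on $\La$. So it is invariant under the flow of $\sD$, and by homogeneity under that of $\sE$.

If $X\ne\{0\}$, Lemma~\ref{lem:cone} gives a nonzero point $(q,p)\in X$ and $\gamma\in\C$ with
$$p=\gamma wq,\qquad-\nabla W_n(q)=\gamma(w+1)p .$$
Then $q$ is an eigenvector of $W_n$ vanishing on $\La$, contrary to B6. Hence $X=\{0\}$. By Hilbert's basis theorem, finitely many of the equations suffice, say those with $l\le L$. By homogeneity and compactness, there is $\delta>0$ such that
\begin{equation}\label{obs0}
\max_{l\le L,\ m\in\La}\ M^{-w-l}\,|\sD^lq_m|\ge\delta\qquad\text{on }\C^{2N}\setminus\{0\}.
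\end{equation}

\emph{Step 2: the full system.} Let $q$ be a local holomorphic solution of \eqref{eqq} with a holomorphic force, and let $p=\dot q$. The time derivative acts on polynomials in $q,p,F,\dot F,\dots$ as $\sD+\sD'$, where
$$
\sD'=\big(F-\nabla(W-W_n)\big)\cdot\p_p+\sum_{s\ge0}F^{(s+1)}\cdot\p_{F^{(s)}} .
$$
Give all the $F^{(s)}$ weight zero. Then $\sD$ raises the weight by $1$. Since $\nabla(W-W_n)$ has weight at most $(n-2)w=2$, the operator $\sD'$ raises it by at most $1-w$. So every monomial of $q_m^{(l)}-\sD^lq_m$ has weight at most $l$. Put
$$G=1+\sum_{l\le L}\Big(|F^{(l)}|+\sum_{m\in\La}|q_m^{(l)}|\Big).$$
If $M\ge1$, then \eqref{obs0} yields $\delta M^{w+l}\le CG^CM^l$ for some $l\le L$. Therefore, in all cases,
\begin{equation}\label{obs}
|q|+|\dot q|\le CG^C,
\end{equation}
where $C$ depends only on $W$ and $\La$.

\emph{Step 3: trapped motions.} Let $q$ be a trapped motion. Its force is entire, so $q$ is real analytic. Continue it along a path in $\C$. By the identity theorem, the components $q_m$, $m\in\La$, keep coinciding with their entire extensions. So \eqref{obs} keeps $(q,\dot q)$ bounded, and the continuation exists along the whole path. By the monodromy theorem, $q$ is entire.

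Under B5 the function $G$ is constant, so $q$ is bounded on $\C$ and hence constant. In general, \eqref{bern} and \eqref{obs} give $|q(t)|\le Ce^{C|\Im t|}$, and under B7 we apply Lemma~\ref{lem:type}. \qed

\subsection{Proof of Corollary \ref{cor:fput}}

Assumption B1 is clear. Since $\Gamma$ is connected and some $\beta_j$ is positive, $W(q)\ge C^{-1}|q|^{n'}-C$ on $\R^N$, which gives B3. We have to verify B6 and B7. For complex parameters put
$$
W^{\lambda,b}(c)=\frac1n\sum_{\{i,j\}\in\mathfrak E}\lambda_{ij}(c_i-c_j)^n+\frac1n\sum_jb_jc_j^n .
$$
Let $\mathcal X$ be the set of $(\lambda,b)$ for which $W^{\lambda,b}$ has an eigenvector with $c_m=0$. Let $\mathcal X'$ be the set for which $\nabla W^{\lambda,b}(c)=0$ for some $c\ne0$. The conditions $c_m=0$, $c\wedge\nabla W^{\lambda,b}(c)=0$ and $\nabla W^{\lambda,b}(c)=0$ are homogeneous in $c$. By elimination theory, $\mathcal X$ and $\mathcal X'$ are closed algebraic sets. Both are invariant under scaling of $(\lambda,b)$.

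\emph{Step 1: there is $\lambda^0$ with $(\lambda^0,0)\notin\mathcal X$.} Choose a spanning tree rooted at $m$, and set $\lambda_e=0$ off the tree. For $j\ne m$, let $\lambda_j\ne0$ be the coefficient of the edge from $j$ to its parent. Let $T_j$ consist of $j$ and its descendants.

Suppose that $c$ is an eigenvector with $c_m=0$ and eigenvalue $\mu$. Let $r_j$ be $c_j$ minus the value of $c$ at the parent of $j$. Then $c$ is a linear function of $r$, and $\sum_ic_i=\sum_j|T_j|r_j$. Summing the eigenvalue equations over $T_j$ and over $\GG$, we get
$$
\lambda_jr_j^{n-1}=\mu\sum_{i\in T_j}c_i,\qquad\mu\sum_j|T_j|\,r_j=0 .
$$
As $r\ne0$, we have $\mu\ne0$. After scaling $c$ we may assume $\mu=1$. Let $S=\supp r$. Then $(r_j)_{j\in S}$ lies in a hyperplane of $\C^S$, and $(\lambda_j)_{j\in S}$ is its image under the fixed rational map $r\mapsto(r_j^{1-n}\sum_{i\in T_j}c_i)_{j\in S}$. So $(\lambda_j)_{j\in S}$ belongs to a null subset of $\C^S$. There are finitely many sets $S$, hence almost every choice of the $\lambda_j$ will do.

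Note also that if $(\lambda,0)\notin\mathcal X$, then $\nabla W^{\lambda,0}$ vanishes only on the multiples of $\mathbf 1=(1,\dots,1)$. Indeed, $W^{\lambda,0}$ is unchanged when $c_m\mathbf 1$ is subtracted from $c$.

\emph{Step 2: the case $n'=n$.} Here $W_n=W^{\lambda,\beta}$. For small $s>0$ we have $(\lambda^0,s\beta)\notin\mathcal X$, since $\mathcal X$ is closed. We also have $(\lambda^0,s\beta)\notin\mathcal X'$. Otherwise there would be unit vectors $c^s$ with $\nabla W^{\lambda^0,s\beta}(c^s)=0$ for a sequence $s\to0$. They would accumulate at a nonzero multiple of $\mathbf 1$. Summing the equations gives $\sum_j\beta_j(c_j^s)^{n-1}=0$, so in the limit $\sum_j\beta_j=0$, which is false.

Thus $(\lambda^0/s,\beta)\notin\mathcal X\cup\mathcal X'$. The set of $\lambda$ with $(\lambda,\beta)\in\mathcal X\cup\mathcal X'$ is therefore contained in a hypersurface $\{\Delta=0\}$. Off this hypersurface B6 and B7 hold.

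\emph{Step 3: the case $n'<n$.} Here $W_n=W^{\lambda,0}$. By Step 1 there is a nonzero polynomial $\Delta$ which vanishes whenever $(\lambda,0)\in\mathcal X$. So $\Delta(\lambda)\ne0$ implies B6. To check B7, write a large vector $x\in\C^N$ as $x_m\mathbf 1+y$ with $y_m=0$, and fix a small $\eps>0$.

If $|y|\ge\eps|x_m|$, then $|\nabla W_n(x)|\ge C^{-1}|y|^{n-1}$ by the last remark of Step 1. Hence $|\nabla W(x)|\ge C^{-1}|x|^{n-1}$ with a larger $C$. If $|y|<\eps|x_m|$, we use that the interaction forces cancel in the sum
$$
\sum_j\p_jW(x)=x_m^{n'-1}\Big(\sum_j\beta_j+O(\eps)\Big)+O(|x_m|^{n'-2}).
$$
So B7 holds with $\alpha=n'-1$, and Theorem~\ref{th:eig} applies. \qed

\subsection{Proof of Theorem \ref{th:phi4}}

Assumptions B1, B3 and B7 are immediate. With $w$ and $M$ as above, we prove the following replacement for \eqref{obs}.

\begin{lem}\label{lem:phi4}
Under the assumptions of Theorem~\ref{th:phi4} there is a constant $C$ with the following property. Let $F$ be entire, and let $q$ be a holomorphic solution of \eqref{eqq} near $t_0\in\C$ whose components $q_m$, $m\in\La$, extend to entire functions. Then
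$$M(q(t_0),\dot q(t_0))^{w+2}\le C\Big(1+\max_{|t-t_0|\le1}|F(t)|\Big).$$
\end{lem}

Given the lemma, the argument of Step 3 in the proof of Theorem~\ref{th:eig} shows that every trapped motion is entire and satisfies $|q(t)|\le Ce^{C|\Im t|}$. It is then constant by Lemma~\ref{lem:type}, and the theorem follows.

The proof of the lemma uses the self-similar form of complex singularities, as in \cite{Yos}. It also uses that a fast oscillator acts on a distant one through repeated integration in time, a mechanism known from the study of breathers \cite{HM}.

\begin{proof}[Proof of Lemma~\ref{lem:phi4}]
\emph{Step 1: rescaling.} If the lemma fails, there are $q^k,F^k,t_k$ such that
$$R_k:=M(q^k,\dot q^k)(t_k)\to\infty,\qquad \max_{|t-t_k|\le1}|F^k|=o(R_k^{w+2}).$$
The functions $Q^k(\tau)=R_k^{-w}q^k(t_k+\tau/R_k)$ satisfy
\begin{equation}\label{resc}
(Q_j^k)''=P_j^k(Q_j^k)+\eps_k\sum_{i\sim j}a_{ij}Q_i^k+f_j^k(\tau),\qquad\eps_k=R_k^{-2}.
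\end{equation}
Here the $P_j^k$ are polynomials of degree $n-1$ which converge coefficientwise to $-\beta_jx^{n-1}$. The $f_j^k$ are entire and tend to zero locally uniformly. Along a subsequence, the data at $\tau=0$ converge to those of a nonzero solution $Q$ of the decoupled system $Q_j''=-\beta_jQ_j^{n-1}$. Then $Q^k\to Q$ along any compact path on which $Q$ can be continued.

\emph{Step 2: a self-similar limit.} Each component obeys the energy relation
\begin{equation}\label{en}
\tfrac12(Q_j')^2+\tfrac1n\beta_jQ_j^n=e_j .
\end{equation}
A nonzero component reaches infinity in finite complex time, because $\int(2e_j-2\beta_jx^n/n)^{-1/2}dx$ converges along a ray to infinity. So $Q$ is not entire. Let $\tau_0$ be a singular point on the boundary of the largest disc about $0$ in which $Q$ is holomorphic. Put $\tau_*=\tau_0/|\tau_0|$ and $\tau_\delta=\tau_0-\delta\tau_*$, and let $\delta\downarrow0$.

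If $Q_j(\tau_\delta)$ is bounded along a sequence, then so is $Q_j'(\tau_\delta)$ by \eqref{en}, and $Q_j$ extends holomorphically to $\tau_0$. In this case put $c_j=0$. Otherwise $v=Q_j^{-1/w}$ tends to zero at $\tau_\delta$, and \eqref{en} gives $(v')^2\to-2\beta_j/(nw^2)$. So $v'(\tau_\delta)$ has a nonzero limit, and therefore $\delta^wQ_j(\tau_\delta)$ has a nonzero limit $c_j$. In both cases
$$
\delta^wQ_j(\tau_\delta)\to c_j,\qquad\delta^{w+1}Q_j'(\tau_\delta)\to wc_j/\tau_* .
$$
We have $c\ne0$. By \eqref{en}, $\beta_jc_j^{n-1}=\mu c_j$ with $\mu=-w(w+1)\tau_*^{-2}$. Hence $c\,\phi(\tau)$, where $\phi=(1-\tau/\tau_*)^{-w}$, solves the decoupled system. Moreover, a nonzero multiple of $c$ is one of the vectors in B8.

Now replace $t_k$ by $t_k+\tau_{\delta_k}/R_k$ and $R_k$ by $R_k/\delta_k$, where $\delta_k\to0$ sufficiently slowly. The new functions $Q^k$ satisfy \eqref{resc} with the same properties of the coefficients. Their data at $\tau=0$ converge to those of $c\phi$. So $Q^k\to c\phi$ uniformly along the loop
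$$\tau(\theta)=\tau_*(1-e^{i\theta}),\qquad0\le\theta\le2\pi,$$
which goes once around $\tau_*$. The components $Q^k_m$, $m\in\La$, are still entire.

\emph{Step 3: propagation of the singularity.} We view functions continued along the loop as elements of $C[0,2\pi]$. Let $\HH\subset C[0,2\pi]$ consist of the boundary values of functions which are holomorphic inside the loop and continuous up to it. This is a closed subalgebra. Write $[f]$ for the class of $f$ in the Banach space $C[0,2\pi]/\HH$, and $|[f]|$ for its norm. The operator
$$(Jf)(\theta)=\int_0^\theta f(\vartheta)\,\tau'(\vartheta)\,d\vartheta$$
preserves $\HH$, so it acts boundedly on the quotient. Integrating \eqref{resc} twice, we get
\begin{equation}\label{quot}
[Q_j^k]=J^2[P_j^k(Q_j^k)]+\eps_k\sum_{i\sim j}a_{ij}J^2[Q_i^k].
\end{equation}

Let $S=\supp c$ and $j\notin S$, so that $\|Q_j^k\|_\infty\to0$. Choose $h^k\in\HH$ with $\|Q_j^k-h^k\|_\infty\le2|[Q_j^k]|$. Then $\|h^k\|_\infty\to0$ and $P_j^k(h^k)\in\HH$. The derivative of $P_j^k$ tends to zero uniformly on discs about $0$ whose radii tend to zero. Hence
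\begin{equation}\label{small}
\big|[P_j^k(Q_j^k)]\big|\le\|P_j^k(Q_j^k)-P_j^k(h^k)\|_\infty=o\big(|[Q_j^k]|\big).
\end{equation}

We claim that for every $s\ge0$,
\begin{equation}\label{prop}
\eps_k^{-s}[Q_j^k]\to(A^sc)_j\,J^{2s}[\phi]\qquad\text{whenever }\dist(j,S)\ge s .
\end{equation}
For $s=0$ this is Step 2. Assume it for $s$, and let $\dist(j,S)\ge s+1$. Then \eqref{prop} applies to every neighbour of $j$. By \eqref{small}, the first term on the right of \eqref{quot} can be absorbed into the left-hand side, and we obtain \eqref{prop} for $s+1$.

Next, $J^{2s}[\phi]\ne0$ for all $s$. It is enough to check this for $s\ge1$. Up to a polynomial in $\tau$, the function $J^{2s}\phi$ is a nonzero multiple of
$$(1-\tau/\tau_*)^{2s-w}\ \text{ if }w<1,\qquad(1-\tau/\tau_*)^{2s-1}\log(1-\tau/\tau_*)\ \text{ if }w=1 .$$
So it takes different values at $\theta=0$ and $\theta=2\pi$, and it does not belong to $\HH$.

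Finally, $[Q_m^k]=0$ for each $m\in\La$. By \eqref{prop}, $(A^\ell c)_m=0$ with $\ell=\dist(m,S)$. This contradicts B8.
\end{proof}

\section{Limiting energies of the thermostats}\label{sec:energy}

Here we prove Theorem~\ref{th:energy}. By time reversal it suffices to consider $t\to+\infty$. We drop the index $m$.

\emph{Step 1: convergence.} Put $y=(q-q^+)\I_{[0,\infty)}$ and $y_T=y\,\I_{(-\infty,T]}$. Duhamel's formula for $\dot{\bm\xi}=i\nu\bm\xi+\ka q$ gives
\begin{equation}\label{duh2}
e^{-i\nu T}\big(\bm\xi(T)-igq^+\big)=\bm\xi(0)-igq^++\ka\,\hat y_T .
\end{equation}
Let $b$ be the inverse Fourier transform of $\ka$. Since $\ka\in H^1$, both $b(u)$ and $u\,b(u)$ are in $L^2$, and so $b\in L^1$. By \eqref{duh2}, the functions $b*y_T$ are bounded in $L^2$. We show that they converge in $L^2$.

Consider the difference $d_T=b*y_T-\I_{(-\infty,T]}\,(b*y)$. We have
$$
d_T(T+s)=\int b(u)\,y(T+s-u)\big(\I_{\{u\ge s\}}-\I_{\{s\le0\}}\big)\,du .
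$$
The last factor vanishes when $|u|<|s|$. Therefore
$$|d_T(T+s)|\le\|y\|_\infty\int_{|u|\ge|s|}|b(u)|\,du .$$
The right-hand side is square integrable in $s$, by Hardy's inequality
$$\int_0^\infty\Big(\int_s^\infty f(u)\,du\Big)^2ds\le4\int_0^\infty u^2f(u)^2\,du .$$
Also $d_T(T+s)\to0$ for each fixed $s$, because $y$ is bounded and tends to zero at $+\infty$. By dominated convergence, $\|d_T\|\to0$.

It follows that $\I_{(-\infty,T]}(b*y)$ is bounded in $L^2$. Hence $b*y\in L^2$, and $b*y_T\to b*y$ in $L^2$. So the right-hand side of \eqref{duh2} has a limit $\bm\xi^+$ in $L^2$, which is the first relation in \eqref{scat}. The second follows from it, since the scalar product of $g$ and $e^{i\nu t}\bm\xi^+$ tends to zero by the Riemann--Lebesgue lemma.

\emph{Step 2: comparison of the limits.} As in the one-oscillator case of \cite{Dym}, we use a motion of the thermostats which the network does not feel. The product $g(\nu)g(-\nu)$ is real and even, so
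$$\Im\int g(\nu)g(-\nu)e^{i\nu t}\,d\nu=0\qquad\text{for all }t.$$
Thus adding $s\,e^{i\nu t}g(-\nu)$ to $z_m(t)$ produces another solution of \eqref{eqq}--\eqref{eqz}. Its initial data are those described in the theorem. The network and the other thermostats move as before, so $q^+$ and $\EE_{m'}^+$ are unchanged. The function $\bm\xi_m^+$ is replaced by $\bm\xi_m^++s\,g(-\nu)$. By \eqref{scat}, the difference $\EE_m^+-\EE_{m'}^+$ is a quadratic polynomial in $s$ with leading coefficient $K_m/2>0$. It has at most two zeros. \qed

\end{document}
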